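\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{comments}[thm]{Comments}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title[Monomial curves without blow-ups]{Real analyticity along monomial curves, without blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koll\'ar proved that, for an arc-analytic function with subanalytic graph, analyticity at the origin can be tested on monomial curves. We give a short proof that uses no resolution of singularities. It also shows that arc-analyticity can be weakened to analyticity in each variable separately.
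\end{abstract}

\maketitle

A function of several complex variables that is holomorphic in each variable separately is holomorphic, by Hartogs \cite{Har06}. The real analogue is false: $xy/(x^2+y^2)$, extended by $0$, is analytic in $x$ and in $y$, yet discontinuous. So one looks for larger families of subsets that detect real analyticity.

The family of all 2-planes does \cite{BS19}, but parametrized arcs do not. Functions whose composite with every real analytic arc is real analytic are called {\it arc-analytic} \cite{Kur88}, and they too can be discontinuous \cite{BMP91}.

Much more is known when the graph is subanalytic. Bierstone and Milman \cite{BM90} proved that such an arc-analytic function $F$ is made analytic by local blow-ups. Kucharz and Kurdyka \cite{KK22} showed that $F$ is analytic at the origin as soon as $F(at^p+bt^q)\in\R[[t^p,t^q]]$ for all $a,b\in\R^n$ and all positive integers $p,q$. Koll\'ar \cite[Thm.~1]{Kol23} then showed that one can use the monomial curves $t\mapsto(t^{m_1},\dots,t^{m_n})$ instead. His proof combines principalization of monomial ideals with \cite{BM90}, and through the latter it depends on Hironaka's uniformization and flattening theorems.

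We prove Koll\'ar's theorem without any of these. The tools are Weierstrass preparation, Hensel's lemma and the Tarski--Seidenberg theorem. About subanalytic sets we use only their definition. The argument gives a slightly stronger statement. Call $F$ {\it separately analytic} if it is real analytic on every segment of its domain that is parallel to a coordinate axis. Every arc-analytic function has this property.

\begin{thm}\label{main.thm}
Let $0\in U\subset\R^n$ be open, and let $F:U\to\R$ be a function with subanalytic graph that is arc-analytic, or merely separately analytic. Then $F$ is analytic at the origin iff
$$
F\bigl(t^{m_1},\dots,t^{m_n}\bigr)\in\R[[t^{m_1},\dots,t^{m_n}]]
\eqno{(\ref{main.thm}.1)}
$$
for all positive integers $m_1,\dots,m_n$.
\end{thm}

Condition (\ref{main.thm}.1) says that the left side is analytic at $t=0$, which is automatic for arc-analytic $F$, and that every exponent in its Taylor series has the form $b\cdot m=\sum b_im_i$ with $b\in\N^n$. Here $\N$ includes $0$.

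\medskip

Proof. If $F$ is analytic at the origin, substitution into its Taylor series gives (\ref{main.thm}.1).

Now assume (\ref{main.thm}.1). We fix positive numbers $s_1,\dots,s_n$ that are linearly independent over $\Q$, and study $F$ only on thin open sets around the curve $(t^{s_1},\dots,t^{s_n})$. These are the {\it wedges} of Definition~\ref{wedge.defn}. Their advantage is that, of any two distinct monomials, one dominates the other on some wedge. The theorem follows from two assertions.

(Step \ref{main.thm}.2) On some wedge, $F$ is the sum of a convergent series $\sum c_ax^a$ with exponents $a\in\Q^n$. More precisely, $F$ lies in the ring $R_0$ of Definition~\ref{series.defn}. This is where the subanalytic graph is used; see Paragraph~\ref{step2.pf}.

(Step \ref{main.thm}.3) If $F\in R_0$, then all these exponents lie in $\N^n$, and the series represents $F$ on a full neighborhood of the origin. See Paragraph~\ref{step3.pf}. \qed

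\begin{defn}[Wedges]\label{wedge.defn}
Along with $s=(s_1,\dots,s_n)$, fix a sequence of vectors $w^{(j)}\in\Q_{>0}^n$ converging to $s$. For $w\in\R^n_{>0}$ write $t^w:=(t^{w_1},\dots,t^{w_n})$.

A {\it monomial} is a function $x^a=x_1^{a_1}\cdots x_n^{a_n}$ on $\R^n_{>0}$, where $a\in\Q^n$. Its {\it weight} is $a\cdot s$. Distinct monomials have distinct weights. A monomial is {\it small} if its weight is positive; for instance, the $x_i$ are small. A {\it wedge} is an open set of the form
$$
W=\{x\in\R^n_{>0}:\ u_1(x)<\epsilon,\dots,u_r(x)<\epsilon\},
$$
where the $u_i$ are small monomials and $\epsilon>0$. A finite intersection of wedges contains a wedge. We record two facts.

(\ref{wedge.defn}.1) If $w$ is close enough to $s$, then each $u_i(t^w)$ is a positive power of $t$, so $t^w\in W$ for $0<t\ll1$. In particular, $W$ meets every neighborhood of the origin.

(\ref{wedge.defn}.2) If $F$ satisfies (\ref{main.thm}.1) and $w\in\Q^n_{>0}$, then for $0\le t\ll 1$ the function $F(t^w)$ is the sum of a convergent series in the powers $t^{b\cdot w}$, $b\in\N^n$. To see this, write $w=m/N$ and replace $t$ by $t^{1/N}$ in (\ref{main.thm}.1).
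\end{defn}

\begin{defn}[Series on wedges]\label{series.defn}
Let $y=(y_1,\dots,y_k)$ be further variables, $k\geq 0$. Let $R_k$ be the ring of all functions
$$
f(x,y)=g\bigl(u_1(x),\dots,u_r(x),y\bigr),
\eqno{(\ref{series.defn}.1)}
$$
where $g$ is a convergent real power series and $u_1,\dots,u_r$ is any finite list of small monomials. Such an $f$ is defined on some $W\times V$, where $W$ is a wedge and $V$ is a neighborhood of $0\in\R^k$. We identify two functions if they agree on a set of this form. Set
$$
\bar f(y):=g(0,y)=\lim_{t\to0^+}f(t^s,y)
\quad\text{and}\quad
\m:=\{f\in R_0:\bar f=0\}.
$$
An element of $\m$ is as small as we like on a suitable wedge. Substituting elements of $\m$ for the $y_i$ is a composition of convergent power series, so it maps $R_k$ to $R_0$.

Expand (\ref{series.defn}.1) as $\sum_{\alpha\in\N^r}g_\alpha(y)u^\alpha$. Only finitely many $\alpha$ give a weight below any given bound. Collecting equal monomials, we get an expansion
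$$
f=\sum_{a\in\Q^n}c_a(y)\,x^a
\eqno{(\ref{series.defn}.2)}
$$
that converges absolutely on some $W\times V$ and has finitely many nonzero terms below any given weight. So if $f\neq0$, there is a nonzero term of least weight.
\end{defn}

The next lemma takes the place of principalization.

\begin{lem}[Leading term]\label{lead.lem}
Let $c_a(y)x^a$ be the nonzero term of least weight in {\rm (\ref{series.defn}.2)}. Then $f=x^ah$, where $h\in R_k$ and $\bar h=c_a$.
\end{lem}

Proof. Choose $N$ such that $u^\alpha$ has weight $>a\cdot s$ whenever $|\alpha|\geq N$. There are convergent power series $G_\alpha$ such that
$$
f=\sum_{|\alpha|<N}g_\alpha(y)\,u^\alpha+\sum_{|\alpha|=N}G_\alpha(u,y)\,u^\alpha .
$$
In this finite sum, the terms in which $u^\alpha$ has weight $\le a\cdot s$ add up to $c_a(y)x^a$. In each of the other terms, $u^\alpha/x^a$ is a small monomial. Now divide by $x^a$. \qed

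\medskip

In particular, every nonzero $f\in R_0$ can be written as
$$
f=c\,x^a(1+\eta),\quad\text{where } c\in\R\setminus\{0\} \text{ and } \eta\in\m.
\eqno{(\ref{lead.lem}.1)}
$$
Hence $f$ has constant sign, that of $c$, on some wedge.

\begin{say}[Proof of Step~\ref{main.thm}.3]\label{step3.pf}
Write $F=\sum c_ax^a$ on a wedge $W$, as in (\ref{series.defn}.2). Suppose that some nonzero term has $a\notin\N^n$, and take the one of least weight. The terms of lower weight form a polynomial $P$, so $F-P$ also satisfies (\ref{main.thm}.1). By Lemma~\ref{lead.lem}, $F-P=c_ax^a(1+\eta)$ with $\eta\in\m$. Thus, for each $j\gg0$, (\ref{wedge.defn}.1) gives
$$
(F-P)\bigl(t^{w^{(j)}}\bigr)=c_a\,t^{a\cdot w^{(j)}}\bigl(1+o(1)\bigr)
\quad\text{as } t\to0^+ .
$$
Comparing with (\ref{wedge.defn}.2), we find $b^{(j)}\in\N^n$ such that $a\cdot w^{(j)}=b^{(j)}\cdot w^{(j)}$. Since $w^{(j)}\to s$ and the $s_i$ are positive, the $b^{(j)}$ are bounded. So some value $b\in\N^n$ occurs infinitely often, and in the limit $a\cdot s=b\cdot s$. This forces $a=b$, a contradiction.

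Therefore $G:=\sum c_ax^a$ is an ordinary power series. It converges absolutely at a point with positive coordinates, hence on an open cube $C\subset U$ centered at $0$. The separately analytic function $F-G$ vanishes on the nonempty open set $W\cap C$, hence on a box $I_1\times\cdots\times I_n\subset C$. The identity theorem in one variable lets us enlarge the intervals $I_1,\dots,I_n$, one after the other, to the full edge of $C$. Thus $F=G$ on $C$. \qed
\end{say}

For Step~\ref{main.thm}.2 we need an analogue of the curve selection lemma. It is proved in Paragraph~\ref{select.pf}, by eliminating one variable at a time as in \cite{DD88}.

\begin{thm}[Selection on a wedge]\label{select.thm}
Let $f_1,\dots,f_l\in R_k$ and $\sigma_1,\dots,\sigma_l\in\{-1,0,1\}$. Assume that the system
$$
\sign f_i(x,y)=\sigma_i\qquad(i=1,\dots,l)
\eqno{(\ref{select.thm}.1)}
$$
has a sequence of solutions $(p_j,q_j)\in\R^n_{>0}\times\R^k$ such that $q_j\to0$ and $u(p_j)\to0$ for every small monomial $u$. Then there is a $\phi\in\m^k$ such that $(x,\phi(x))$ is a solution for all $x$ in some wedge.
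\end{thm}

Here and below $\m^k$ denotes the set of $k$-tuples of elements of $\m$.

\begin{say}[Proof of Step~\ref{main.thm}.2]\label{step2.pf}
We may assume that $F(0)=0$. By (\ref{wedge.defn}.2) we can choose $0<t_j<1/j$ so small that $p_j:=t_j^{w^{(j)}}$ lies in $U$ and $|F(p_j)|<1/j$. If $x^a$ is small, then $p_j^a=t_j^{a\cdot w^{(j)}}\to0$, because $a\cdot w^{(j)}\to a\cdot s>0$. In particular, $(p_j,F(p_j))\to(0,0)$.

By the definition of a subanalytic set \cite[Def.~3.1]{BM88}, the part of the graph of $F$ in some neighborhood of $(0,0)$ is the projection of a relatively compact semianalytic set $X\subset\R^n\times\R\times M$, where $M$ is a real analytic manifold. For $j\gg0$ choose $z_j\in M$ with $(p_j,F(p_j),z_j)\in X$. After passing to a subsequence, the $z_j$ converge to a point $z\in M$. Let $y_1$ be the coordinate on $\R$, and let $y_2,\dots,y_k$ be local coordinates on $M$ centered at $z$. In these coordinates $q_j:=(F(p_j),z_j)\to0$.

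Since $X$ is semianalytic, near $(x,y)=(0,0)$ it is a finite union of sets given by systems (\ref{select.thm}.1), where the $f_i$ are convergent power series in $x,y$. These $f_i$ lie in $R_k$. One of the sets contains infinitely many of the $(p_j,q_j)$. So Theorem~\ref{select.thm} gives a $\phi\in\m^k$ such that $(x,\phi(x))\in X$ for all $x$ in some wedge. For these $x$ the point $(x,\phi_1(x))$ is on the graph of $F$. That is, $F=\phi_1\in R_0$. \qed
\end{say}

\subsection*{Further remarks and examples}{\ }

\begin{exmp}
The function $F=x^3/(x^2+y^2)$, extended by $0$, is arc-analytic and semialgebraic. For $s=(1,\sqrt2)$ the monomial $y/x$ is small, and the series of Step~\ref{main.thm}.2 is
$$
F=x-x^{-1}y^2+x^{-3}y^4-\cdots .
$$
The term $x^{-1}y^2$ is detected by the curve $(t^3,t^4)$, since $F(t^3,t^4)=t^3-t^5+\cdots$ and $5\notin3\N+4\N$.
\end{exmp}

\begin{rem}
We used (\ref{main.thm}.1) only for one multiple of each $w^{(j)}$. So it is enough to test a single sequence of monomial curves, provided that the directions of their exponent vectors converge to that of a vector with positive, $\Q$-linearly independent entries. Compare the discussion of sparse families in \cite[Rem.~9]{Kol23}.
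\end{rem}

\begin{rem}
Separate analyticity enters only at the end of Paragraph~\ref{step3.pf}. Without it, the proof still shows that $F$ agrees on some wedge with a function analytic at the origin. The hypothesis cannot be dropped from Theorem~\ref{main.thm}. For instance,
$$
F=\max\{0,(y-2x)(3x-y)\}
$$
is continuous, semialgebraic, and zero near the origin on every monomial curve, but it is not analytic at the origin.
\end{rem}

\subsection*{Proof of Theorem~\ref{select.thm}}{\ }

\begin{say}[Three classical facts]\label{facts.say}
Let $\R\{z\}$ be the ring of convergent power series in finitely many variables $z$, and let $Y$ be one more variable. For the first two facts see \cite[Chap.~I]{GR71}, and for the third see \cite[Thm.~1.4.2]{BCR98}. Recall that an ordered field is {\it real closed} if its positive elements are squares and every polynomial of odd degree has a root in it.

\smallskip

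(\ref{facts.say}.1) {\it Weierstrass preparation.} If $g\in\R\{z,Y\}$ and $g(0,Y)\not\equiv0$, then $g$ is a unit times a polynomial $Y^d+\sum_{\nu=1}^dA_\nu Y^{d-\nu}$, where $d\geq0$, $A_\nu\in\R\{z\}$ and $A_\nu(0)=0$.

\smallskip

(\ref{facts.say}.2) {\it Hensel's lemma.} If $P\in\R\{z\}[Y]$ is monic, then every factorization of $P(0,Y)$ into two coprime monic real polynomials lifts to a factorization of $P$ into monic polynomials in $\R\{z\}[Y]$.

\smallskip

(\ref{facts.say}.3) {\it Tarski--Seidenberg.} Fix degrees $d_i$ and signs $\sigma_i$, and consider the system
$$
\sign\Bigl(Y^{d_i}+\sum_{\nu=1}^{d_i}A_{i\nu}Y^{d_i-\nu}\Bigr)=\sigma_i\qquad(i=1,\dots,l).
$$
There are finitely many polynomials $Q_\mu$ in the $A_{i\nu}$, with integer coefficients, and a set $S$ of sign patterns with the following property. For any values of the $A_{i\nu}$ in any real closed field, the system has a solution $Y$ in that field iff $(\sign Q_\mu(A))_\mu\in S$.
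\end{say}

\begin{lem}[Newton--Puiseux on a wedge]\label{closed.lem}
The set $K:=\{x^af:a\in\Q^n,\ f\in R_0\}$ is a real closed field. Its positive elements are those that are positive on some wedge.
\end{lem}

Proof. If $a\cdot s\le b\cdot s$ then $x^{b-a}\in R_0$, so $x^af+x^bh=x^a(f+x^{b-a}h)\in K$ for $f,h\in R_0$. Thus $K$ is a ring. Every nonzero $f\in K$ has the form $cx^a(1+\eta)$ of (\ref{lead.lem}.1). The binomial series shows that $(1+\eta)^{-1}$ and $(1+\eta)^{1/2}$ lie in $R_0$. So $K$ is a field, ordered as stated, and its positive elements are squares. Set $\wt(f):=a\cdot s$, which is the order of $f(t^s)$ at $t=0$, and $\wt(0):=\infty$. Then $R_0=\{\wt\geq0\}$ and $\m=\{\wt>0\}$.

By induction on the degree, it remains to show that a monic $P\in K[Y]$ of odd degree $d>1$ is reducible. After a translation of $Y$,
$$
P=Y^d+A_2Y^{d-2}+\cdots+A_d .
$$
We may assume that $P\neq Y^d$. Since rational exponents are allowed, there is a monomial $v$ of weight $\min_\nu\wt(A_\nu)/\nu$. Replace $P$ by $v^{-d}P(vY)$. Now the $A_\nu$ lie in $R_0$, and not all of them lie in $\m$.

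The real polynomial $\bar P=Y^d+\sum\bar A_\nu Y^{d-\nu}$ has a real root $\lambda$. It is not $(Y-\lambda)^d$, because it has no $Y^{d-1}$ term and is different from $Y^d$. So $\bar P$ is a product of two coprime monic factors of positive degree. Write the $A_\nu$ as power series in a common list of small monomials. By (\ref{facts.say}.2), $P$ is reducible. \qed

\begin{say}[Proof of Theorem~\ref{select.thm}]\label{select.pf}
Every set $W\times V$ as in Definition~\ref{series.defn} contains $(p_j,q_j)$ for $j\gg0$. It also contains the graph of any given $\phi\in\m^k$ over a suitable wedge. So we are free to replace the system by one that has the same solutions in some $W\times V$.

We use induction on $k$. If $k=0$, then each $f_i$ has constant sign on some wedge by (\ref{lead.lem}.1), and evaluating at the $p_j$ shows that this sign is $\sigma_i$.

Let $k>0$ and write $y=(y',y_k)$. If $f_i=0$ in $R_k$, then $\sigma_i=0$ and we discard this condition. Monomials are positive, so by Lemma~\ref{lead.lem} we may assume that $\bar f_i\neq0$ for all remaining $i$. After a linear change of the $y$-coordinates, $\prod_i\bar f_i$ is not identically zero on the $y_k$-axis. Apply (\ref{facts.say}.1) to the power series that represent the $f_i$. The units have constant sign on some $W\times V$. So, after adjusting the $\sigma_i$, we may assume that
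$$
f_i=y_k^{d_i}+\sum_{\nu=1}^{d_i}A_{i\nu}(x,y')\,y_k^{d_i-\nu},
\quad\text{where } A_{i\nu}\in R_{k-1} \text{ and } \bar A_{i\nu}(0)=0 .
$$

Take $Q_\mu$ and $S$ from (\ref{facts.say}.3). After passing to a subsequence, the signs of the functions $Q_\mu(A)\in R_{k-1}$ at $(p_j,q'_j)$ do not depend on $j$. This sign pattern is in $S$, because the last coordinate of $q_j$ is a real solution. By induction, there is a $\phi'\in\m^{k-1}$ such that the $Q_\mu(A)$ have the same signs at $(x,\phi'(x))$, for all $x$ in some wedge. Put
$$
B_{i\nu}:=A_{i\nu}(x,\phi'(x))\in\m
\quad\text{and}\quad
P_i(Y):=Y^{d_i}+\sum_{\nu}B_{i\nu}Y^{d_i-\nu}.
$$
By (\ref{facts.say}.3), applied to the real closed field $K$, there is a $\psi\in K$ with $\sign P_i(\psi)=\sigma_i$ for all $i$. If $\psi\in\m$, we take $\phi:=(\phi',\psi)$.

Otherwise $\wt(\psi)\le0$, so all $B_{i\nu}\psi^{-\nu}$ lie in $\m$. Therefore
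$$
P_i(\psi)=\psi^{d_i}\Bigl(1+\sum_\nu B_{i\nu}\psi^{-\nu}\Bigr)
$$
has the sign of $\psi^{d_i}$. Set $\chi:=\sign(\psi)\,x_1^{1/N}\in\m$. For $N\gg0$ the $B_{i\nu}\chi^{-\nu}$ also have positive weight, so the same formula gives $\sign P_i(\chi)=\sign\chi^{d_i}=\sign\psi^{d_i}=\sigma_i$. In this case we take $\phi:=(\phi',\chi)$. \qed
\end{say}

\begin{comments}[Related methods]
Approximating $\Q$-linearly independent weights by rational ones is Koll\'ar's device \cite[Rem.~4]{Kol23}. He uses it to descend through one blow-up at a time, extending a 2-variable argument of \cite{KK22}. His closing comments point out that an arbitrary monomial coordinate change could be treated at once, and Paragraph~\ref{step3.pf} is an argument of this kind. The difference here is that the weight is fixed at the outset and is also used to construct the expansion of $F$. This is what removes the need for resolution.

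Elimination by Weierstrass preparation followed by Tarski--Seidenberg is the method of Denef and van den Dries \cite{DD88}. To make a series regular in one variable, they need a finiteness lemma and a division into cases according to the largest coefficient. On a wedge, Lemma~\ref{lead.lem} does this work.

The field $K$ is a real, convergent version of the fields of Puiseux series with exponents in a cone that were studied by McDonald \cite{McD95} and by Aroca and Ilardi \cite{AI09}; see also \cite{Ron13}. The proof of Lemma~\ref{closed.lem} follows the well-known derivation of the Newton--Puiseux theorem from Hensel's lemma, as in \cite{Abh90}.

Expansions like the one in Step~\ref{main.thm}.2 can also be extracted from the general structure theorems for subanalytic functions in \cite{DMM94, Par94, LR97}, and no novelty is claimed for their existence. Those theorems describe a function on its whole domain, and are much harder than the one-wedge statement proved above.
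\end{comments}

\begin{thebibliography}{DMM94}

\bibitem[Abh90]{Abh90}
S.~S. Abhyankar, \emph{Algebraic geometry for scientists and engineers}, Math. Surveys Monogr., vol.~35, Amer. Math. Soc., 1990.

\bibitem[AI09]{AI09}
F.~Aroca and G.~Ilardi, \emph{A family of algebraically closed fields containing polynomials in several variables}, Comm. Algebra \textbf{37} (2009), 1284--1296.

\bibitem[BCR98]{BCR98}
J.~Bochnak, M.~Coste, and M.-F. Roy, \emph{Real algebraic geometry}, Ergeb. Math. Grenzgeb. (3), vol.~36, Springer, 1998.

\bibitem[BM88]{BM88}
E.~Bierstone and P.~D. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES \textbf{67} (1988), 5--42.

\bibitem[BM90]{BM90}
E.~Bierstone and P.~D. Milman, \emph{Arc-analytic functions}, Invent. Math. \textbf{101} (1990), 411--424.

\bibitem[BMP91]{BMP91}
E.~Bierstone, P.~D. Milman, and A.~Parusi\'nski, \emph{A function which is arc-analytic but not continuous}, Proc. Amer. Math. Soc. \textbf{113} (1991), 419--423.

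\bibitem[BS19]{BS19}
J.~Bochnak and J.~Siciak, \emph{A characterization of analytic functions of several real variables}, Ann. Polon. Math. \textbf{123} (2019), 9--13.

\bibitem[DD88]{DD88}
J.~Denef and L.~van den Dries, \emph{$p$-adic and real subanalytic sets}, Ann. of Math. (2) \textbf{128} (1988), 79--138.

\bibitem[DMM94]{DMM94}
L.~van den Dries, A.~Macintyre, and D.~Marker, \emph{The elementary theory of restricted analytic fields with exponentiation}, Ann. of Math. (2) \textbf{140} (1994), 183--205.

\bibitem[GR71]{GR71}
H.~Grauert and R.~Remmert, \emph{Analytische Stellenalgebren}, Grundlehren Math. Wiss., vol.~176, Springer, 1971.

\bibitem[Har06]{Har06}
F.~Hartogs, \emph{Zur Theorie der analytischen Funktionen mehrerer unabh\"angiger Ver\"anderlichen, insbesondere \"uber die Darstellung derselben durch Reihen, welche nach Potenzen einer Ver\"anderlichen fortschreiten}, Math. Ann. \textbf{62} (1906), 1--88.

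\bibitem[KK22]{KK22}
W.~Kucharz and K.~Kurdyka, \emph{Analytic functions and Nash functions along curves}, preprint, 2022. Its results are quoted as reported in \cite{Kol23}.

\bibitem[Kol23]{Kol23}
J.~Koll\'ar, \emph{Real analytic functions and monomial curves}, Bull. Polish Acad. Sci. Math. \textbf{71} (2023), 53--63. Numbering as in arXiv:2304.01338.

\bibitem[Kur88]{Kur88}
K.~Kurdyka, \emph{Ensembles semi-alg\'ebriques sym\'etriques par arcs}, Math. Ann. \textbf{282} (1988), 445--462.

\bibitem[LR97]{LR97}
J.-M. Lion and J.-P. Rolin, \emph{Th\'eor\`eme de pr\'eparation pour les fonctions logarithmico-exponentielles}, Ann. Inst. Fourier \textbf{47} (1997), 859--884.

\bibitem[McD95]{McD95}
J.~McDonald, \emph{Fiber polytopes and fractional power series}, J. Pure Appl. Algebra \textbf{104} (1995), 213--233.

\bibitem[Par94]{Par94}
A.~Parusi\'nski, \emph{Lipschitz stratification of subanalytic sets}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{27} (1994), 661--696.

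\bibitem[Ron13]{Ron13}
G.~Rond, \emph{About the algebraic closure of the field of power series in several variables in characteristic zero}, arXiv:1303.1921.

\end{thebibliography}

\end{document}
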